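\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mr}{\mathcal R}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\dynsys}{(A,G,\alpha)}
\newcommand{\covrep}{(\pi,U)}
\newcommand{\crosprod}{(A\rtimes_\alpha G)^{\mathcal R}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Crossed products of Banach algebras: a short proof]{Crossed products of Banach algebras: a short proof of the general correspondence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
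Let $\dynsys$ be a Banach algebra dynamical system in which $A$ has a bounded left approximate identity, and let $\mr$ be a uniformly bounded class of continuous covariant representations. Dirksen, de Jeu and Wortel proved that the non-degenerate $\mr$-continuous covariant representations of the system correspond bijectively to the non-degenerate bounded representations of the crossed product $\crosprod$, with preservation of closed invariant subspaces, intertwining operators and involutivity. We give a short proof, based on the fact that the values of a continuous function are limits of its averages. The correspondence is obtained without centralizer algebras and without constructing an approximate identity in the crossed product. The original hypothesis that the members of $\mr$ are non-degenerate turns out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

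The non-degenerate representations of a crossed product $C^*$-algebra are the integrated forms of the non-degenerate covariant representations of the underlying dynamical system; see \cite{DKR} and \cite[Proposition~2.40]{williams}. Dirksen, de Jeu and Wortel \cite{DJW} carried this over to Banach algebras. To a Banach algebra dynamical system $\dynsys$ and a uniformly bounded class $\mr$ of continuous covariant representations they attach a Banach algebra $\crosprod$. Their general correspondence theorem \cite[Theorem~8.1]{DJW} identifies its non-degenerate bounded representations with the non-degenerate $\mr$-continuous covariant representations of the system, provided that $A$ has a bounded left approximate identity and the members of $\mr$ are non-degenerate. This theorem is the basis of the sequels \cite{JMW,JM}.

The difficulty is to recover a covariant representation from a representation $T$ of the crossed product. In \cite{DJW}, a bounded left approximate identity is first constructed in $\crosprod$, so that $T$ can be extended to the left centralizer algebra by a theorem from \cite{extend}. The extension is composed with a canonical covariant pair of left centralizers. To show that the result integrates to $T$, the canonical pair is shown to integrate to the left regular representation. This uses a separation theorem for left centralizers, which is where the non-degeneracy of the members of $\mr$ enters. The involutive case requires right and double centralizers as well. Part of this argument is put in abstract form in \cite[Lemma~4.1]{JMW}, still by way of the extension to left centralizers. More recently, Delf\'{\i}n, Farsi and Packer \cite[Corollary~3.10]{DFP} obtained a correspondence for twisted $L^1$-algebras. Their paper draws on the Banach algebraic bundles of \cite{FD}, and assumes an isometric action and a contractive two-sided approximate identity.

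We replace these stages by one estimate on the representation space. Let $t$ be the representation of $C_c(G,A)$ obtained from $T$. With the natural actions of $A$ and $G$ on $C_c(G,A)$, the operator $\pi(a)U_r$ that we are looking for has to send
\[
y=\sum_k t(g_k)x_k\qquad\text{to}\qquad F(r)=\sum_k t(a\cdot r\cdot g_k)x_k ,
\]
and the problem is to bound $F(r)$ in terms of $y$. Now $F$ is continuous, and its average against a function $z$ is $t(z\otimes a)y$. The averages are therefore bounded in terms of $y$, and hence so are the values. The same passage from averages to values gives the statements on non-degeneracy, invariant subspaces, intertwiners and involutions. The only property of the crossed product norm that we use is that it is dominated by a multiple of the $L^1$-norm on each compact set. Thus the class $\mr$ disappears from the argument, and $\mr$-continuity needs no separate proof.

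The individual ingredients are classical. Defining $\pi(a)$ and $U_r$ on vectors $t(g)x$ by letting $a$ and $r$ act on $g$ is the usual procedure for $L^1(G)$; see \cite[Section~13.3]{dixmier} and \cite[Section~3.2]{folland}, and \cite[Chapter~VIII]{FD} for bundles. The two actions and the identities \eqref{e:equivariance} below are in \cite[Section~5]{DJW}. Our two limits, over $z$ and over an approximate identity $(u_i)$ of $A$, correspond to the two factors of the approximate identity $z_V\otimes u_i$ of \cite[Section~4]{DJW}. What we contribute is the arrangement: when these limits are taken one after the other on the representation space, the intermediate theory is not needed. No result of \cite{DJW} or \cite{extend} is used.

\medskip
The sections are arranged as follows. Section~\ref{sec:prelim} fixes the terminology and contains two elementary lemmas. Section~\ref{sec:integration} treats integrated forms, and Section~\ref{sec:recovery} the passage in the opposite direction. In Section~\ref{sec:correspondence} we read off the general correspondence theorem, Theorem~\ref{t:main}, and check that our inverse map is the one in \cite{DJW}.

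\section{Preliminaries}\label{sec:prelim}

Scalars are real or complex, and representations are by bounded operators on Banach spaces. A representation $\pi$ of an algebra on $X$ is \emph{non-degenerate} if the vectors $\pi(a)x$ span a dense subspace of $X$.

\subsection{Dynamical systems and covariant representations}

Throughout, $\dynsys$ is a Banach algebra dynamical system: $A$ is a Banach algebra, $G$ is a locally compact Hausdorff group, and $\alpha$ is a strongly continuous action of $G$ on $A$ by bounded automorphisms. We write $e$ for the identity of $G$, $\mu$ for a left Haar measure, and $\Delta$ for the modular function. \emph{We assume that $A$ has a left approximate identity $(u_i)$ with $\norm{u_i}\leq M$.} Since this net is bounded, $u_ib\to b$ uniformly on compact subsets of $A$, and $\pi(u_i)\to\mathrm{id}$ strongly for every non-degenerate bounded representation $\pi$ of $A$.

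A \emph{continuous covariant representation} $\covrep$ on $X$ consists of a bounded representation $\pi$ of $A$ and a strongly continuous representation $U$ of $G$ on $X$ with $U_r\pi(a)=\pi(\alpha_r(a))U_r$. It is \emph{non-degenerate} if $\pi$ is. By the uniform boundedness principle, $U$ and $\alpha$ are bounded on compact sets, so the maps $(r,x)\mapsto U_rx$ and $(r,a)\mapsto\alpha_r(a)$ are jointly continuous.

The system is \emph{involutive} if the scalars are complex and $A$ has a bounded involution that commutes with every $\alpha_r$. A pair $\covrep$ is then \emph{involutive} if $X$ is a Hilbert space, $\pi$ is involutive, and $U$ is unitary.

\subsection{Averages}

For a Banach space $Y$ we use the ordinary integral of functions $F\in C_c(G,Y)$; see \cite[Lemma~1.91]{williams}. It satisfies $\norm{\int F}\leq\int\norm{F}$ and commutes with bounded operators. Consequently it lies in every closed subspace that contains the values of $F$. A \emph{density on} $K\subset G$ is a function $z\in C_c(G)$ with $z\geq0$, $\supp z\subset K$ and $\int_G z(s)\,ds=1$.

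\begin{lemma}\label{l:averages}
Let $F:G\to Y$ be continuous, and let $r$ be an interior point of $K\subset G$. Then $F(r)$ is in the closure of the set of averages $\int_G z(s)F(s)\,ds$, where $z$ is a density on $K$.
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, take $z$ supported in a neighbourhood of $r$, contained in $K$, on which $\norm{F(s)-F(r)}\leq\varepsilon$. The average is then within $\varepsilon$ of $F(r)$.
\end{proof}

\subsection{The algebra $C_c(G,A)$}

Let $\D=C_c(G,A)$ be the usual twisted convolution algebra, with product
\[
(f*g)(s)=\int_G f(r)\,\alpha_r(g(r^{-1}s))\,dr .
\]
For an involutive system it has the involution $f^*(s)=\Delta(s^{-1})\alpha_s(f(s^{-1})^*)$. We put $\norm{f}_1=\int_G\norm{f(s)}\,ds$ and $(z\otimes a)(s)=z(s)a$. The algebra $A$ and the group $G$ act linearly on $\D$ by
\[
(a\cdot g)(s)=ag(s),\qquad (r\cdot g)(s)=\alpha_r(g(r^{-1}s)),
\]
and these actions are covariant: $r\cdot(a\cdot g)=\alpha_r(a)\cdot(r\cdot g)$.

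\begin{defn}
A linear map $\theta$ from $\D$ to a Banach space is \emph{locally $L^1$-bounded} if, for each compact $K\subset G$, there is a constant $c_K(\theta)$ such that $\norm{\theta(f)}\leq c_K(\theta)\norm{f}_1$ whenever $\supp f\subset K$.
\end{defn}

\begin{lemma}\label{l:convolution}
Let $\theta$ be locally $L^1$-bounded, let $f,g\in\D$, and let $a\in A$. Then:
\begin{enumerate}
\item $\theta(u_i\cdot g)\to\theta(g)$;
\item $r\mapsto\theta(r\cdot g)$ and $r\mapsto\theta(a\cdot r\cdot g)$ are continuous on $G$;
\item $\theta(f*g)=\int_G\theta(f(r)\cdot r\cdot g)\,dr$, with a continuous integrand.
\end{enumerate}
\end{lemma}

\begin{proof}
For compact $K$, let $\D_K$ be the Banach space of elements of $\D$ supported in $K$, with the supremum norm. Then $\theta$ is bounded on $\D_K$, since $\norm{h}_1\leq\mu(K)\norm{h}_\infty$ for $h\in\D_K$.

(1) The range of $g$ is compact, so $u_i\cdot g\to g$ in $\D_{\supp g}$.

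(2) Let $L\subset G$ be compact, and put $K=L\supp g$. The function $(r,s)\mapsto\alpha_r(g(r^{-1}s))$ is continuous on the compact set $L\times K$. Hence $r\mapsto r\cdot g$ is continuous from $L$ to $\D_K$, and so is $r\mapsto a\cdot r\cdot g$. Since $G$ is locally compact, this proves (2).

(3) Take for $L$ a compact neighbourhood of $\supp f$. By the above, $r\mapsto f(r)\cdot r\cdot g$ belongs to $C_c(G,\D_K)$. Evaluation at each $s\in G$ shows that its integral is $f*g$. Now apply $\theta$.
\end{proof}

\section{Representations: from $\dynsys$ to $C_c(G,A)$}\label{sec:integration}

The \emph{integrated form} $t=\pi\rtimes U$ of a continuous covariant representation $\covrep$ on $X$ is defined by
\[
t(f)x=\int_G\pi(f(s))U_sx\,ds\qquad(f\in\D,\ x\in X).
\]
It is locally $L^1$-bounded, because
\begin{equation}\label{e:local_bound}
\norm{t(f)}\leq\norm{\pi}\,\sup_{s\in K}\norm{U_s}\,\norm{f}_1\qquad(\supp f\subset K).
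\end{equation}
Covariance and the left invariance of $\mu$ give
\begin{equation}\label{e:equivariance}
\pi(a)t(g)=t(a\cdot g),\qquad U_r\,t(g)=t(r\cdot g).
\end{equation}
By Lemma~\ref{l:convolution}(3), $t(f*g)x=\int_G\pi(f(r))U_rt(g)x\,dr=t(f)t(g)x$, so $t$ is a representation of $\D$.

\begin{prop}\label{p:preservation}
A continuous covariant representation $\covrep$ on $X$ is non-degenerate if and only if $t=\pi\rtimes U$ is. If this is the case, then the following hold.
\begin{enumerate}
\item $\covrep$ and $t$ have the same closed invariant subspaces.
\item If $(\rho,V)$ is a non-degenerate continuous covariant representation on $X'$, then a bounded operator $\Phi:X\to X'$ intertwines $\covrep$ and $(\rho,V)$ if and only if it intertwines $t$ and $\rho\rtimes V$.
\item If the system is involutive and $X$ is a Hilbert space, then $\covrep$ is involutive if and only if $t$ is.
\end{enumerate}
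\end{prop}

\begin{proof}
For every closed subspace $Y\subset X$ and every $x\in X$,
\begin{equation}\label{e:same_span}
t(\D)x\subset Y\quad\Longleftrightarrow\quad \pi(a)U_rx\in Y\ \text{ for all }a\in A,\ r\in G.
\end{equation}
Indeed, $\Leftarrow$ follows from the definition of $t$, and $\Rightarrow$ from Lemma~\ref{l:averages}, since the averages of $r\mapsto\pi(a)U_rx$ are the vectors $t(z\otimes a)x$. In particular, $Y$ contains $t(\D)X$ if and only if it contains $\pi(A)X$. This proves the first assertion.

(1) By \eqref{e:same_span}, $Y$ is invariant under $t$ if and only if it is invariant under all $\pi(a)U_r$. Taking $r=e$, and then $a=u_i$ and passing to the limit, we see that this is equivalent to invariance under all $\pi(a)$ and all $U_r$.

(2) Apply (1) to the pair $(\pi\oplus\rho,U\oplus V)$ on $X\oplus X'$ and the graph of $\Phi$.

(3) By covariance, $\pi(f^*(s))U_s=\Delta(s^{-1})U_s\pi(f(s^{-1})^*)$. The substitution $s\mapsto s^{-1}$ therefore gives, for $f\in\D$ and $x,y\in X$,
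\[
\ip{t(f^*)x}{y}-\ip{x}{t(f)y}
=\int_G\Big(\ip{U_s^{-1}\pi(f(s)^*)x}{y}-\ip{x}{\pi(f(s))U_sy}\Big)\,ds .
\]
If $\covrep$ is involutive, the integrand vanishes, so $t$ is involutive. Conversely, if $t$ is involutive, we take $f=z\otimes a$ and conclude from Lemma~\ref{l:averages} that $U_s^{-1}\pi(a^*)=U_s^*\pi(a)^*$ for all $a$ and $s$. For $s=e$ this says that $\pi$ is involutive. Non-degeneracy then gives $U_s^{-1}=U_s^*$.
\end{proof}

\section{Representations: from $C_c(G,A)$ to $\dynsys$}\label{sec:recovery}

We now prove the estimate announced in the Introduction. Only the case $\theta=t$ is needed for the correspondence itself. The general case has the same proof, and is used in Proposition~\ref{p:comparison}.

\begin{lemma}\label{l:estimate}
Let $t$ be a representation of $\D$ on $X$, and let $\theta:\D\to B(X)$ be a locally $L^1$-bounded linear map with $\theta(f*g)=\theta(f)t(g)$ for all $f,g\in\D$. If $K\subset G$ is compact and $r$ is an interior point of $K$, then
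\begin{equation}\label{e:estimate}
\Big\Vert\sum_{k=1}^n\theta(a\cdot r\cdot g_k)x_k\Big\Vert\leq c_K(\theta)\norm{a}\,\Big\Vert\sum_{k=1}^n t(g_k)x_k\Big\Vert
\end{equation}
for all $a\in A$, $g_1,\dots,g_n\in\D$ and $x_1,\dots,x_n\in X$.
\end{lemma}

\begin{proof}
Put $y=\sum_k t(g_k)x_k$ and $F(s)=\sum_k\theta(a\cdot s\cdot g_k)x_k$. By Lemma~\ref{l:convolution}, $F$ is continuous and, for every density $z$ on $K$,
\[
\int_G z(s)F(s)\,ds=\sum_k\theta\big((z\otimes a)*g_k\big)x_k=\theta(z\otimes a)y .
\]
As $\norm{z\otimes a}_1=\norm{a}$, these averages have norm at most $c_K(\theta)\norm{a}\norm{y}$. By Lemma~\ref{l:averages}, so does $F(r)$.
\end{proof}

\begin{theorem}\label{t:local}
For every Banach space $X$, the map $\covrep\mapsto\pi\rtimes U$ is a bijection from the non-degenerate continuous covariant representations of $\dynsys$ on $X$ onto the non-degenerate locally $L^1$-bounded representations of $\D$ on $X$. The pair corresponding to $t$ is determined by \eqref{e:equivariance}.
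\end{theorem}

\begin{proof}
By Section~\ref{sec:integration} the map is well defined. It is injective because the vectors $t(g)x$ span a dense subspace $X_0$, on which \eqref{e:equivariance} determines $\pi$ and $U$.

Let $t$ be any non-degenerate locally $L^1$-bounded representation. We apply \eqref{e:estimate} with $\theta=t$ twice: once with $r=e$, and once with $a=u_i$, passing to the limit by Lemma~\ref{l:convolution}(1). This shows that
\[
\pi(a)\sum_k t(g_k)x_k=\sum_k t(a\cdot g_k)x_k,\qquad
U_r\sum_k t(g_k)x_k=\sum_k t(r\cdot g_k)x_k
\]
are well-defined bounded operators on $X_0$. They extend to $X$, and for compact $K$
\begin{equation}\label{e:bounds}
\norm{\pi(a)}\leq c_K(t)\norm{a}\ \text{ if }e\in\operatorname{int}K,\qquad
\norm{U_r}\leq Mc_K(t)\ \text{ if }r\in\operatorname{int}K .
\end{equation}
The actions of $A$ and $G$ on $\D$ form a covariant pair. Hence $\pi$ and $U$ satisfy the same algebraic relations on $X_0$, and therefore on $X$. The map $r\mapsto U_ry$ is continuous for $y\in X_0$ by Lemma~\ref{l:convolution}(2), and $U$ is bounded near each point by \eqref{e:bounds}, so $U$ is strongly continuous. Thus $\covrep$ is a continuous covariant representation. By Lemma~\ref{l:convolution}(3),
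\[
(\pi\rtimes U)(f)\,t(g)x=\int_G t(f(r)\cdot r\cdot g)x\,dr=t(f*g)x=t(f)\,t(g)x .
\]
Hence $\pi\rtimes U=t$, and $\covrep$ is non-degenerate by Proposition~\ref{p:preservation}.
\end{proof}

\section{Representations: general correspondence}\label{sec:correspondence}

We recall the definitions of \cite[Sections~3 and~5]{DJW}. A non-empty class $\mr$ of continuous covariant representations is \emph{uniformly bounded} if $C=\sup_{(\rho,V)\in\mr}\norm{\rho}$ is finite and $\nu(r)=\sup_{(\rho,V)\in\mr}\norm{V_r}$ is bounded on compact subsets of $G$. Then
\[
\sigma(f)=\sup_{(\rho,V)\in\mr}\norm{(\rho\rtimes V)(f)}
\]
is an algebra seminorm on $\D$, and \eqref{e:local_bound} gives
\begin{equation}\label{e:sigma}
\sigma(f)\leq C\,\sup_{s\in K}\nu(s)\,\norm{f}_1\qquad(\supp f\subset K).
\end{equation}
The \emph{crossed product} $\E=\crosprod$ is the completion of $\D/\ker\sigma$. We denote the canonical homomorphism by $q:\D\to\E$. If the system and all members of $\mr$ are involutive, then $\sigma$ is a $C^*$-seminorm, $\E$ is a $C^*$-algebra, and $q$ is involutive.

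A continuous covariant representation $\covrep$ is \emph{$\mr$-continuous} if $\pi\rtimes U$ is bounded with respect to $\sigma$. In that case $(\pi\rtimes U)^\mr$ denotes the bounded representation of $\E$ with $(\pi\rtimes U)^\mr\circ q=\pi\rtimes U$.

\begin{theorem}[General correspondence theorem]\label{t:main}
Let $\dynsys$ be a Banach algebra dynamical system such that $A$ has a bounded left approximate identity. Let $\mr$ be a non-empty uniformly bounded class of continuous covariant representations, possibly degenerate, and let $\mathcal X$ be a non-empty class of Banach spaces. Then
\[
\mathcal I^\mr:\covrep\mapsto(\pi\rtimes U)^\mr
\]
is a bijection from the non-degenerate $\mr$-continuous covariant representations on spaces in $\mathcal X$ onto the non-degenerate bounded representations of $\crosprod$ on spaces in $\mathcal X$. Its inverse sends $T$ to the pair determined by
\begin{equation}\label{e:inverse}
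\pi(a)T(q(g))=T(q(a\cdot g)),\qquad U_rT(q(g))=T(q(r\cdot g))\qquad(g\in\D).
\end{equation}
Both maps preserve the set of closed invariant subspaces of a representation and the Banach space of bounded intertwining operators between two representations. If the system and $\mr$ are involutive, both maps preserve involutivity.
\end{theorem}

\begin{proof}
By the definition of $\E$, the map $T\mapsto T\circ q$ identifies the bounded representations of $\E$ with the $\sigma$-bounded representations of $\D$. Since $q(\D)$ is dense in $\E$, this identification respects non-degeneracy, closed invariant subspaces, bounded intertwiners and, in the involutive case, involutivity, in both directions.

By \eqref{e:sigma}, every $\sigma$-bounded representation of $\D$ is locally $L^1$-bounded. The bijection of Theorem~\ref{t:local} therefore restricts to a bijection onto the non-degenerate $\sigma$-bounded representations. Its domain consists of the non-degenerate pairs with a $\sigma$-bounded integrated form, and these are by definition the non-degenerate $\mr$-continuous ones. Formula \eqref{e:inverse} is \eqref{e:equivariance}, and the preservation statements follow from Proposition~\ref{p:preservation}.
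\end{proof}

In \cite[Theorem~8.1]{DJW} the inverse of $\mathcal I^\mr$ is written in terms of centralizers. To recover that formulation as well, we show that it is meaningful and agrees with \eqref{e:inverse}. Let $\mathcal M_l(\E)$ be the algebra of bounded operators $L$ on $\E$ with $L(bc)=L(b)c$ for all $b,c\in\E$, and let $\lambda(b)\in\mathcal M_l(\E)$ be left multiplication by $b$.

\begin{prop}\label{p:comparison}
In the setting of Theorem~\ref{t:main}, the formulas $i_A^\mr(a)q(g)=q(a\cdot g)$ and $i_G^\mr(r)q(g)=q(r\cdot g)$ define elements of $\mathcal M_l(\E)$. For every non-degenerate bounded representation $T$ of $\E$ on $X$, there is a unique homomorphism $\overline T:\mathcal M_l(\E)\to B(X)$ with $\overline T\circ\lambda=T$. The inverse of $\mathcal I^\mr$ is the map
\[
\mathcal S^\mr:T\mapsto(\overline T\circ i_A^\mr,\ \overline T\circ i_G^\mr).
\]
\end{prop}

\begin{proof}
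Applying \eqref{e:equivariance} to the members of $\mr$, we find that $\sigma(a\cdot g)\leq C\norm{a}\sigma(g)$ and $\sigma(r\cdot g)\leq\nu(r)\sigma(g)$, and that $\sigma$ vanishes on $a\cdot(f*g)-(a\cdot f)*g$ and on $r\cdot(f*g)-(r\cdot f)*g$. This gives the first assertion.

For $L\in\mathcal M_l(\E)$, Lemma~\ref{l:estimate} applies to $t=T\circ q$ and $\theta=T\circ L\circ q$. Taking $r=e$ and $a=u_i$, and passing to the limit, we obtain a unique $\overline T(L)\in B(X)$ with
\begin{equation}\label{e:Tbar}
\overline T(L)T(b)=T(L(b))
\end{equation}
for $b\in q(\D)$, and hence for all $b\in\E$. By \eqref{e:Tbar} and non-degeneracy, $\overline T$ is a homomorphism and $\overline T\circ\lambda=T$. Any homomorphism with the latter property satisfies \eqref{e:Tbar}, because $L\lambda(b)=\lambda(L(b))$; this proves uniqueness. Finally, for $L=i_A^\mr(a)$ and $L=i_G^\mr(r)$, equation \eqref{e:Tbar} is \eqref{e:inverse}.
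\end{proof}

\begin{remark}
The proof also gives norm estimates. Let $N$ be the infimum of $\sup_{s\in W}\nu(s)$ over the compact neighbourhoods $W$ of $e$. By \eqref{e:sigma} we may take $c_K(T\circ q)=C\norm{T}\sup_{s\in K}\nu(s)$. Since $\nu$ is submultiplicative, the choices $K=W$ and $K=rW$ in \eqref{e:bounds} show that the pair corresponding to $T$ satisfies
\[
\norm{\pi}\leq CN\norm{T},\qquad \norm{U_r}\leq MCN\norm{T}\,\nu(r)\qquad(r\in G).
\]
Here $M$ may be the bound of any left approximate identity of $A$. These estimates suffice for the special correspondences in \cite[Section~9]{DJW}.
\end{remark}

\end{document}
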